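# Dipole, quadrupole and cluster solitons across the first gap of a deep defocusing photonic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence and spectral stability of multipole gap solitons in an optically induced square lattice are established rigorously, for the continuum saturable defocusing model at large bias. Every finite pattern of sites and signs carries a soliton at every point of the first gap. For connected patterns an exact formula gives the number of real eigenvalue pairs, even when the tight-binding prediction is degenerate. In-phase nearest-neighbor and out-of-phase next-nearest-neighbor dipoles are stable throughout the gap, apart from at most finitely many frequencies. The opposite phase relations are always unstable. Seven of the eight standard predictions of the discrete model are thereby proved for the continuum. The eighth is shown to fail: the out-of-phase next-nearest-neighbor quadrupole has two real pairs near the second band.

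## 1. Introduction

Lattices induced in photorefractive crystals [2] provide a tunable setting in which nonlinearity competes with diffraction. Under a defocusing bias, light self-traps in a band gap, at the minima of the lattice intensity. Susanto, Law, Kevrekidis, Tang, Lou, Wang and Chen [1] computed and observed dipoles and quadrupoles of this kind.

At one value of the bias, their numerics showed that in-phase (IP) nearest-neighbor (NN) dipoles and quadrupoles can be stable, as can out-of-phase (OOP) next-nearest-neighbor (NNN) dipoles. The opposite phase relations were unstable. This matched predictions from the discrete nonlinear Schrödinger (DNLS) equation [3]. They also reported that the quadrupole $+---$ was difficult to obtain numerically.

Multi-site stability is well developed for discrete models [4,5]. In the continuum, the DNLS approximation has been justified for piecewise constant potentials and for isolated nondegenerate wells, with a nonlinearity small compared with the band spacing [6,7]. Instability criteria are known for well separated pulses [8,9]. Computations in one dimension also reveal weak oscillatory instabilities of continuum gap solitons [10].

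To our knowledge, no stability theorem covers the multipoles of [1]. There are three obstacles:

- The lattice minima form a connected grid of dark channels, so the wells are degenerate.
- In the interior of the gap, higher bands enter the NNN interaction at leading order.
- The energy has infinitely many directions of each sign.

In the present work we overcome these obstacles at large bias. We borrow the confinement argument of Simon [11], the filling of wells from Helffer and Sjöstrand [12], Harnack-chain arguments in the style of Ancona [13], and spectral points of definite type [14]. The sign of the NNN interaction comes from the FKG inequality [15], whose use for low-lying spectra goes back to Simon [16]; see also [17].

The paper is arranged as follows. Section 2 states the results and reduces stability to a weighted graph Laplacian. Sections 3 and 4 treat NN and NNN dipoles. Section 5 treats quadrupoles and general clusters, and section 6 concludes.

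## 2. Setup

### 2.1 The model and the results

After a rotation and a translation, the model of [1] is
$$iU_z=-\Delta U-\frac{E_0\,U}{1+I_0\sin^2x'\sin^2y'+|U|^2}.\tag{1}$$
Fix $I_0>0$ and put
$$h=(E_0I_0)^{-1/6},\qquad \kappa=I_0h^4,\qquad (x',y')=h(x,y).$$
The substitution $U=\sqrt\kappa\,v(x,y)e^{i\mu z}$, with $v$ real and $\mu=E_0-\omega/h^2$, gives
$$Hv+q(v)v=\omega v,\qquad H=-\Delta+V,\tag{2}$$
where
$$W=\frac{\sin^2hx\,\sin^2hy}{h^4},\quad V=\frac{W}{1+\kappa W},\quad q(v)=\frac{v^2}{(1+\kappa W)(1+\kappa W+\kappa v^2)}.$$
Since $\kappa W\le I_0$, we have $V\asymp W$ and $\rho:=(1+\kappa W)^{-2}\asymp1$. Also $0\le q(v)\le v^2$ and $q''(v)=2\rho+O(v^2)$.

The sites are the points $Lk$, with $L=\pi/h$ and $k\in\mathbb Z^2$. We write $|k|=|k_1|+|k_2|$, and $k\sim n$ if $|k-n|=1$.

Perturbations proportional to $e^{\lambda z/h^2}$ satisfy
$$\lambda u_1=\mathcal L_-u_2,\quad \lambda u_2=-\mathcal L_+u_1,\qquad \mathcal L_-=H+q(v)-\omega,\quad \mathcal L_+=\mathcal L_-+vq'(v).\tag{3}$$
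The soliton is *stable* if the $L^2$ spectrum of (3) is imaginary. We let $N_r$ be the number of real pairs $\pm\lambda\neq0$, counted with multiplicity.

As $h\to0$, the operator $H$ near each site tends to $H_0=-\Delta+x^2y^2$. This has discrete spectrum $\omega_1<\omega_2\le\dots$ [11], and by Lemma 1 below the first gap of $H$ tends to $(\omega_1,\omega_2)$.

For $\omega>\omega_1$, let $\Phi>0$ be the energy minimizer solving $H_0\Phi+\Phi^3=\omega\Phi$. It is unique by convexity in $\Phi^2$, and it bifurcates from the ground state at $\omega_1$. The operator $A_-=H_0+\Phi^2-\omega\ge0$ has kernel spanned by $\Phi$. Hence $A_+=A_-+2\Phi^2$ is positive, and $\Phi$ is analytic in $\omega$. Put $\alpha=\langle\Phi,A_+^{-1}\Phi\rangle>0$.

Fix $\omega\in(\omega_1,\omega_2)$, a set $S\subset\mathbb Z^2$ of $N$ sites, and signs $s_n=\pm1$ for $n\in S$. The theorems hold for all $E_0$ above a threshold depending on these data and on $I_0$.

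**Theorem 1.** *Equation (2) has a real solution $v\in H^2$ with $v-\sum s_n\Phi(\cdot-Ln)\to0$ in $L^2\cap L^\infty$ as $h\to0$. There is a finite set $\mathcal E\subset[\frac{\omega_1+\omega_2}2,\omega_2)$, independent of $S$, $s$ and $I_0$, such that for $\omega\notin\mathcal E$ the spectrum of (3) lies in $\mathbb R\cup i\mathbb R$. For such $\omega$, the soliton is stable exactly when $N_r=0$.*

**Theorem 2.** *Let $S$ be connected through NN bonds. Let $n_+$ be the number of positive eigenvalues of the quadratic form*
$$\Lambda_s(a)=\sum_{\text{bonds }n\sim m}s_ns_m(a_n-a_m)^2,\qquad a\in\mathbb R^S.$$
*Then $N_r=N-1-n_+$, whether or not $\Lambda_s$ is degenerate. In particular, $N_r=0$ if and only if all signs agree.*

**Theorem 3.** *(a) A dipole with separation $(1,1)$ or $(2,0)$ has $N_r=1$ if IP and $N_r=0$ if OOP.*

*(b) The NNN quadrupole on $\{(\pm1,0),(0,\pm1)\}$ has $N_r=3$ if IP. There is a function $\theta(\omega)\ge1$ such that the OOP (alternating) one has $N_r=0$ if $\theta<2$ and $N_r=2$ if $\theta>2$. Moreover, $\theta\to1$ as $\omega\downarrow\omega_1$ and $\theta\to\infty$ as $\omega\uparrow\omega_2$.*

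| Configuration | $N_r$ in DNLS [1, Table 1] | $N_r$ for (1), large $E_0$ |
|---|---|---|
| NN dipole, IP / OOP | 0 / 1 | 0 / 1 |
| NNN dipole, IP / OOP | 1 / 0 | 1 / 0 |
| NN quadrupole, IP / OOP | 0 / 3 | 0 / 3 |
| NN quadrupole, $+--+$ / $+---$ | not listed | 2 / 2 |
| NNN quadrupole, IP | 3 | 3 |
| NNN quadrupole, OOP | 0 | **0 near $\omega_1$, 2 near $\omega_2$** |

*Table 1. Real eigenvalue pairs in the discrete and continuum models.*

Below, positive constants $c,C$ do not depend on $h$, and $\|\cdot\|$ is the $L^2$ norm. The case "$h=0$" means the operator $H_0$ with its single site.

### 2.2 Decoupling of the sites

Let $r(p)$ be the distance from $p=(x,y)$ to the nearest site. For fixed $x$, put $\sigma=|\sin hx|/h$. On a period centered at $y=0$ we have $V\ge c\sigma^2y^2$, so scaling gives $-\partial_y^2+V\ge c\sigma-C$. Averaging this inequality with its mirror image yields
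$$H\ge-\tfrac12\Delta+cr-C.\tag{4}$$

Let $\iota:L^2(\mathbb R^2)\to\ell^2(\mathbb Z^2;L^2(\mathbb R^2))$ be the isometry that restricts a function to each period cell and recenters it.

**Lemma 1.** *Let $Z_h$ be uniformly bounded real potentials. Suppose $Z_h(Lk+\cdot)\to Z^k$ locally uniformly, uniformly in $k$, with finitely many distinct $Z^k$. Then for large $c_0$, in norm,*
$$\iota(H+Z_h+c_0)^{-1}\iota^*\to\bigoplus_k(H_0+Z^k+c_0)^{-1}.$$

*Proof.* Call the two resolvents $\mathcal G$ and $\mathcal G_0$. Let $\chi$ be a cutoff equal to 1 for $r<m$ and to 0 for $r>2m$. By (4), $(1-\chi)\mathcal G$ and $(1-\chi)\mathcal G_0$ are $O(m^{-1/2})$, and $\mathcal G_0(1-\iota\iota^*)\to0$. On subtracting the two quadratic forms, only terms containing $\nabla\chi$ and the difference of the potentials on $\{r<2m\}$ remain. Thus $\|\iota\chi\mathcal G-\mathcal G_0\iota\chi\|\le C/m+o(1)$. Let $h\to0$ and then $m\to\infty$. ∎

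By functional calculus, isolated spectral projections, inverses and reduced resolvents converge in the same sense.

We use the norm $\|u\|_X=\|(H+1)u\|$. Since $V\ge0$, we have $|u|\le(1-\Delta)^{-1}|(H+1)u|$. Hence $\sum_k|u(p-Lk)|^2\le C\|u\|_X^2$ for every $p$.

By (4), we can fix a radial $b\in C_c^\infty$, $b\geq 0$, such that $H+\sum_kb_k-\omega_2\ge c(1+r)$, where $b_k=b(\cdot-Lk)$. Put $\ell=(1+r)^{-1/2}$, and let $d$ be the distance in the metric $|dp|/\ell(p)$.

**Lemma 2.** *For small $h$ there is $\phi>0$, with the symmetries of the square and with $\phi\to\Phi$ in $L^2\cap L^\infty$, such that*
$$P\phi_k=b_k\phi_k,\qquad P:=H+\sum_jY_j-\omega,\tag{5}$$
*where $\phi_k=\phi(\cdot-Lk)$ and $Y_k=b_k+q(\phi_k)$. Moreover, $P\ge c\ell^{-2}$, $Y_k\le C\phi_k^2$ and $\phi\le Ce^{-cd(0,\cdot)}$.*

*Proof.* Regard (5) with $k=0$ as an equation for $\phi\in X$. It is uniformly $C^2$ as a map from $X$ to $L^2$. A cutoff of $\Phi$ to the central cell solves it up to $o(1)$.

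The derivative at this function is a local operator, because the translates have disjoint supports. Its limit blocks are $A_+$ at the origin and $H_0+b+\Phi^2-\omega>0$ elsewhere. Lemma 1 and the inverse function theorem give $\phi$, and local uniqueness gives its symmetry.

By Lemma 1 again, $0$ is the lowest eigenvalue of $P-b_0$, so $\phi>0$. The bound on $Y_k$ holds because $\phi\ge c$ on the support of $b$. The decay is Agmon's estimate for $P\ge c\ell^{-2}$. ∎

For $h=0$ the same statements hold with $\phi=\Phi$, $Y=b+\Phi^2$ and $P=H_0+Y-\omega$.

Coercivity of $P$ gives a maximum principle. A subsolution on an open set that is bounded above, and nonpositive on the boundary, is nonpositive. To see this, test with $e^{-\epsilon|p|}$ times its positive part.

### 2.3 Transport along the dark channels

Let $\Gamma=\{W=0\}$ be the dark grid, or the two axes if $h=0$. Let $d_\Gamma=d(\cdot,\Gamma)$, and let $B_p$ be the disc of radius $\ell(p)$ about $p$. We use three elementary facts.

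- **(G1)** $\ell\asymp\ell(p)$ on $2B_p$, and $d(p,\cdot)\le2$ on $B_p$.
- **(G2)** $d_\Gamma\asymp\operatorname{dist}(\cdot,\Gamma)/\ell$ and $W\asymp r^2\operatorname{dist}(\cdot,\Gamma)^2$. Hence $cd_\Gamma^2-C\le\ell^2V\le Cd_\Gamma^2$.
- **(G3)** Points $\zeta,\zeta'\in\Gamma$ can be joined within $\Gamma$ by a path of $d$-length at most $Cd(\zeta,\zeta')$. Both quantities are comparable to $D(1+r(\zeta)+\min(D,L))^{1/2}$, where $D=|\zeta-\zeta'|$.

**Lemma 3.** *For each $C_0$ there is $\beta$ with the following property. Let $\psi>0$ solve $(H+Z)\psi=0$ on $\mathbb R^2$, where $|Z|\le C_0\ell^{-2}$. Suppose $\psi$ is tempered, meaning bounded by a multiple of $e^{\beta d(0,\cdot)}$. Then for all $a>0$, $\zeta\in\Gamma$ and $p\in\mathbb R^2$,*
$$\psi(p)+\ell(p)|\nabla\psi(p)|\le C_a\,\psi(\zeta)\,e^{\beta d(p,\zeta)-a\,d_\Gamma(p)},\tag{6}$$
*with $C_a$ independent of $\psi$ and of small $h\ge0$.*

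*Proof.* On $\{d_\Gamma\le m\}$ the potential is $O(\ell^{-2})$, so Harnack's inequality holds on the discs $B_p$. Chaining it along $\Gamma$, using (G3), defines $\beta$. Chaining across the channel then gives $\psi(p)\le C_m\psi(\zeta)e^{\beta d(p,\zeta)}$ for $d_\Gamma(p)\le m$.

For $d_\Gamma(p)>m$, (G2) and comparison with a modified Bessel function give $\psi(p)\le\epsilon_m\sup_{B_p}\psi$, where $\epsilon_m\to0$. Choose $m$ so that $\epsilon_me^{2(\beta+a)}\le\frac12$. The quantity
$$\Sigma=\sup_p\ \psi(p)\,e^{-\beta d(p,\zeta)+a\min(d_\Gamma(p),m')}$$
is finite, and the two bounds give $\Sigma\le\max(C\psi(\zeta),\Sigma/2)$. Let $m'\to\infty$. Interior gradient estimates cost only a power of $1+d_\Gamma$, which is absorbed by increasing $a$. ∎

We fix $C_0$ large enough for all uses below. Taking $a$ large in (6) gives three consequences.

- **(T1)** $\psi(p)\le C\psi(\zeta)$ if $\zeta$ is a $d$-nearest point of $\Gamma$ to $p$.
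- **(T2)** $\psi+|\nabla\psi|\le C\psi(Lk)e^{-|p-Lk|}$ within distance 2 of the four diagonal segments joining $Lk$ to the adjacent plaquette centers. For $h=0$ these segments are rays.
- **(T3)** $\psi+\ell|\nabla\psi|\le C\psi(\zeta)e^{-|y|/\ell(\zeta)}$ at $(x,y)$, if $\zeta=(x,0)$ and $|y|\le\min(x,L-x)$.

Write $[f,g]_{\partial D}=\int_{\partial D}(f\,\partial_{\rm out}g-g\,\partial_{\rm out}f)$. By Green's identity this flux equals $\int_D(gPf-fPg)$. By (T3), the flux of two solutions $\psi,\psi'$ through the cross-section at $\zeta$ is at most $C\psi(\zeta)\psi'(\zeta)$ in modulus.

For an inequality in the opposite direction, let $\zeta\in\Gamma$ and $\gamma_\zeta=P^{-1}(\ell(\zeta)^{-2}1_{B_\zeta})$. Then $\gamma_\zeta\asymp1$ on $B_\zeta$. The upper bound follows from $P\ge c\ell^{-2}$ and local elliptic estimates. The lower bound follows by comparison with the Dirichlet problem on $2B_\zeta$.

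If $\psi$ is as in Lemma 3 and $P\psi\ge0$, the maximum principle gives $\psi\ge c\psi(\zeta)\gamma_\zeta$. Pairing with $b_m\phi_m=P\phi_m$ gives the following bound on $\Gamma$, and (T1) extends it to the plane:
$$\psi\,\phi_m\le C\int b_m\phi_m\psi.\tag{7}$$

For $e=(1,0)$, define the hopping and the biquadratic overlap by
$$J=\int b_0\phi_0\phi_e,\qquad K=\int\rho\,\phi_0^2\phi_e^2.$$

**Lemma 4.** *(i) $\log(1/J)\asymp h^{-3/2}$.*

*(ii) $\phi_n\phi_m\le(CJ)^{|n-m|}$ pointwise, for $n\ne m$.*

*(iii) $K=o(J)$ and $K\ge cJ^2h^{-1/2}$.*

*Proof.* Put $a_k=\phi(Lk)$. Harnack's inequality gives $\int b_k\phi_k\phi_0\asymp a_k$, so $J\asymp a_e$. Part (i) follows from the decay in Lemma 2 and from (6).

Let $D_k$ be the square whose vertices are the four neighbors of $Lk$. Its sides are plaquette diagonals. For $|k|\ge2$, (T2) gives
$$a_k\asymp[\phi_k,\phi_0]_{\partial D_k}\le CJ\sum_{m\sim k}a_m.$$
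Since $(a_k)$ is bounded and $J\to0$, iteration gives $a_k\le(CJ)^{|k|}$ for $k\neq0$. Now (7) proves (ii). It follows that $K\le CJ\langle\phi_0,\phi_e\rangle=o(J)$.

For the lower bound, take $x_1\in[L/2,3L/4]$ and $D=D_0\cap\{x<x_1\}$. Then $J=[\phi_0,\phi_e]_{\partial D}$. By (T2), the diagonal parts of $\partial D$ contribute $O(J^3+Je^{-L/2})$. The remaining part is a cross-section, so $\phi_0\phi_e\ge cJ$ at $(x_1,0)$. By Harnack's inequality this persists for $|y|\le h^{1/2}$. These points fill a rectangle of area $\asymp h^{-1/2}$, which proves (iii). ∎

### 2.4 Existence and reduction to a graph Laplacian

**Existence.** For real $v$, equation (5) gives
$$f_n(v):=(H+q(v)-\omega)\phi_n=-\sum_{k\ne n}Y_k\phi_n+\big(q(v)-q(\phi_n)\big)\phi_n.\tag{8}$$
Let $v^0=\sum_Ss_n\phi_n$. By Lemma 4(ii), its residual $\sum s_nf_n(v^0)$ in (2) is $O(J)$ in $L^2$. The limit blocks of $\mathcal L_+$ are $A_+$ on $S$ and $H_0-\omega$ elsewhere, and both are invertible. Lemma 1 and the inverse function theorem give a solution
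$$v=v^0+\eta,\qquad\|\eta\|_X=O(J).$$
From now on $f_n=f_n(v)=\mathcal L_-\phi_n$, so that $\|f_n\|=O(J)$.

**The weights.** By Lemma 1, the compression of $\mathcal L_-$ to $\{\phi_n:n\in S\}^\perp$ has a uniformly bounded inverse $\mathcal R$, which we extend by zero. The Schur complement of $\mathcal L_-$ is the matrix $M_{nm}=\langle\phi_n,f_m\rangle-\langle f_n,\mathcal Rf_m\rangle$. For $n\ne m$, (8) gives
$$\begin{aligned}-M_{nm}={}&\int b_n\phi_n\phi_m+\sum_{k\ne n,m}\int Y_k\phi_n\phi_m\\&-\int\big(q(v)-q(\phi_n)-q(\phi_m)\big)\phi_n\phi_m+\langle f_n,\mathcal Rf_m\rangle.\end{aligned}\tag{9}$$

Write the projection of $v$ onto the span of the $\phi_n$ as $\sum c_n\phi_n$, so that $c_n=s_n+O(J)$. Since $\mathcal L_-v=0$, we have $Mc=0$ exactly. Therefore
$$\sum_{n,m}M_{nm}c_na_nc_ma_m=\sum_{\{n,m\}}w_{nm}(a_n-a_m)^2=:\Lambda(a),\qquad w_{nm}=-c_nc_mM_{nm}.$$
The eigenvalues $g_1,\dots,g_N$ of $\Lambda$ agree with those of $M$ up to factors $1+O(J)$.

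**Proposition 5.** *$N_r$ is the number of negative $g_j$. The eigenvalues of (3) with $\lambda^2$ real and near zero are given by*
$$\lambda_j^2=-(1+o(1))\,g_j/\alpha.\tag{10}$$
*The spectral assertion of Theorem 1 holds.*

*Proof.* Problem (3) is a bounded, relatively compact perturbation of a skew-adjoint problem. Its spectrum off $i\mathbb R$ therefore consists of eigenvalues with $|\operatorname{Re}\lambda|\le C$. With $\nu=-\lambda^2$, they solve $\mathcal L_-u=\nu\mathcal L_+^{-1}u$.

Put $\Xi=(\mathcal L_-+c_0)^{-1/2}$ and $u=\Xi f$. The equation becomes
$$T_0f=\nu T_1f,\qquad T_0=1-c_0\Xi^2,\quad T_1=\Xi\mathcal L_+^{-1}\Xi.$$
By Lemma 1, these self-adjoint operators converge in norm to direct sums $T_0^\infty,T_1^\infty$ with two kinds of block. In each block, $\Xi^\infty$ and $T_1^\infty$ are compact and injective.

*The limit spectrum.* An empty site has eigenvalues $\nu=(\omega_j-\omega)^2$. The form of $T_1^\infty$ is negative on the eigenvector with $j=1$ and positive on the others.

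On an excited site, $T_1^\infty>0$ and $\nu=0$ is simple. For $u\perp\Phi$ we have $\langle A_-u,u\rangle\ge(\omega_2-\omega)\|u\|^2$ and $\langle A_+^{-1}u,u\rangle\le\langle A_-^{-1}u,u\rangle$. By min-max, the other eigenvalues are at least $(\omega_2-\omega)^2$.

Let $\mathcal E$ be the set of $\omega\in(\omega_1,\omega_2)$ for which $(\omega-\omega_1)^2$ coincides with an eigenvalue of positive type. It contains no point below $(\omega_1+\omega_2)/2$. It is finite, by the analytic Fredholm theorem applied to $A_--(\omega-\omega_1)^2A_+^{-1}$ on $(\omega_1,\infty)$.

*No complex eigenvalues.* Let $\omega\notin\mathcal E$, and suppose that non-real eigenvalues $\nu_h$ exist along a sequence $h\to0$. Their unit eigenvectors satisfy $\langle T_0f,f\rangle=\langle T_1f,f\rangle=0$.

If $|\nu_h|\to\infty$, then $T_1^\infty f\to0$. Compactness and injectivity give, block by block,
$$\|\Xi^\infty f\|^2\le\delta\|f\|^2+C_\delta\|T_1^\infty f\|^2\quad\text{for every }\delta>0.$$
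Thus $\langle T_0f,f\rangle\to1$, a contradiction.

If instead $\nu_h\to\nu$ along a subsequence, then $f$ approaches the kernel of $T_0^\infty-\nu T_1^\infty$. On that kernel $T_1^\infty$ is uniformly definite, because $\omega\notin\mathcal E$. This is again a contradiction.

*Real eigenvalues.* Now let $\omega$ be arbitrary in the gap. The limit problem has no negative eigenvalue. So for fixed $\epsilon>0$ and small $h$, there is no eigenvalue $\nu\le-\epsilon$.

For $|\nu|\le\epsilon$, let $M(\nu)$ be the Schur complement of $\mathcal L_--\nu\mathcal L_+^{-1}$. Differentiating it gives
$$M'(\nu)_{nm}=-\langle\xi_n,\mathcal L_+^{-1}\xi_m\rangle,\qquad \xi_n=\phi_n+O(\epsilon+J).$$
Hence $M'(\nu)=-\alpha I+O(\epsilon)+o(1)$, while $M(0)=M=O(J)$. Each ordered eigenvalue of $M(\nu)$ is therefore strictly decreasing and vanishes exactly once, at $\nu=(1+o(1))g_j/\alpha$. The form of $\mathcal L_+^{-1}$ is positive on the corresponding kernels, so the nonzero eigenvalues have no Jordan chains. ∎

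This proves Theorem 1. It remains to compute the weights.

## 3. Nearest-neighbor Dipole Solitons

**Lemma 6.** *If $n\sim m$, then*
$$w_{nm}=s_ns_mJ-2K+O(J^2).\tag{11}$$
*If $|n-m|\ge2$, then $w_{nm}=O(J^2)$.*

*Proof.* By Lemma 4(ii), for $i\ne j$,
$$\int\phi_i\phi_j\phi_k\phi_l\le(CJ)^{|i-j|}\langle\phi_k,\phi_l\rangle,\tag{12}$$
and the last factor is $o(1)$ if $k\neq l$.

The last term of (9) is $O(J^2)$. In the sum over $k$, (12) shows that the common neighbors of $n$ and $m$ contribute $O(J^2)$ and all other sites together contribute $o(J^2)$. If $|n-m|\ge2$, then $\phi_n\phi_m\le CJ^2$, and the two remaining terms are $O(J^2)$ as well.

Let $n\sim m$. The first term of (9) is $J$. In the third term we may replace $v$ by $s_n\phi_n+s_m\phi_m$ with an error $O(J^2)$. Indeed, terms containing $\eta$ are bounded by $C\|\phi_n\phi_m\|_\infty\|\eta\|$. Terms containing a third site obey (12), since among any three sites of $\mathbb Z^2$ two are at distance at least 2. Finally,
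$$q(a+a')-q(a)-q(a')=2\rho aa'+O\big(|aa'|(a^2+a'^2)\big).$$
The remainder contributes $O(\|\phi_n\phi_m\|_\infty^2)=O(J^2)$. Thus $-M_{nm}=J-2s_ns_mK+O(J^2)$, which gives (11). ∎

For a dipole, $\Lambda$ has the eigenvalues $0$ and $2w_{nm}$. By (10), the IP dipole has $\lambda^2\sim-2J/\alpha$ and $N_r=0$. The OOP dipole has $\lambda^2\sim2J/\alpha$ and $N_r=1$.

## 4. Next-nearest-neighbor Dipole Solitons

Two sites at distance 2 interact through an empty junction. We first describe transmission through the junction and then determine its sign.

### 4.1 Transmission coefficients

Take $h=0$. Let $G$ be the kernel of $P^{-1}$, and let $R=(H_0-\omega)^{-1}$. For each of the four unit lattice vectors $e$, let $\Sigma_e$ be the quarter-plane between the diagonals that contains $e$.

**Lemma 7.** *There is exactly one positive tempered solution $\psi^e$ of $P\psi=0$ that is bounded outside $\Sigma_e$ and satisfies $\int b\Phi\psi^e=1$. It is the $C^1_{\rm loc}$ limit of both of the following families:*

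*(I) $\phi_e/J$, as $h\to0$;*

*(II) $G(\cdot,\zeta)/\Phi(\zeta)$, as $\zeta\to\infty$ along the half-axis $\mathbb R_+e$.*

*Both families obey, uniformly, (T2) at the origin and the bounds $\psi(0)\asymp1$, $\psi\phi_0\le C$, and $\psi\le C$ outside $\Sigma_e$. In (II) the disc $2B_\zeta$ is excluded.*

*Proof. Bounds and existence.* For (I), the first bounds follow from Lemmas 3 and 4. Let $\chi$ be a cutoff equal to 1 within distance 1 of the complement of $D_e$, and to 0 beyond distance 2. Then (T2) gives
$$\langle P\chi\psi,\chi\psi\rangle=\int|\nabla\chi|^2\psi^2\le C.$$
Local boundedness of subsolutions now bounds $\psi$ outside $D_e\subset\Sigma_e$.

For (II), the normalization follows from $P\Phi=b\Phi$. Harnack's inequality in the second variable gives $G(\cdot,\zeta)\asymp\gamma_\zeta$ outside $2B_\zeta$. The bounded function $\gamma_\zeta$ solves an equation of the type in Lemma 3, and $\int b\Phi\gamma_\zeta\asymp\Phi(\zeta)$. So (6), (7) and the same cutoff argument apply, with $\Sigma_e$ in place of $D_e$.

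By elliptic compactness, both families have subsequential limits, and all such limits have the stated properties.

*Uniqueness.* Let $\psi$ have these properties. By (7), $\psi\Phi\le C$. Apply Green's identity to $\Phi$ and $\psi$ on the complement of $\Sigma_e\cap\{p\cdot e>x_1\}$. By (T2) and (T3), we get $1\le C\psi\Phi(x_1e)+Ce^{-x_1}$. Thus $\psi\asymp1/\Phi$ on $\mathbb R_+e$.

Let $\tilde\psi$ be a second such solution. By Harnack's inequality, for large $C$ the tempered subsolution $u=(\psi-C\tilde\psi)_+$ is bounded on $\{d_\Gamma\le m\}$. Here $m$ is chosen as in Lemma 3 for $a=\beta$. The supremum argument of that lemma, with $\zeta$ nearest to $p$, shows that $u$ is bounded everywhere. By the maximum principle, $u=0$.

So any two solutions of this kind are comparable. Put $c_*=\inf\psi/\tilde\psi$. If $\psi-c_*\tilde\psi$ were nonzero, it would be positive and, after normalization, of the same kind. It would then be comparable to $\tilde\psi$, contradicting the definition of $c_*$. ∎

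For $e\ne e'$ define
$$t(e,e')=[\psi^e,\psi^{e'}]_{\partial\Sigma_e}+\int Y\psi^e\psi^{e'}+\langle Y\psi^e,RY\psi^{e'}\rangle.\tag{13}$$
By symmetry, $t$ takes only two values: $t_\perp$ for perpendicular directions and $t_\parallel$ for opposite ones.

**Lemma 8.** *(a) As $\zeta,\zeta'\to\infty$ along $\mathbb R_+e$ and $\mathbb R_+e'$, the kernel of $R$ satisfies*
$$\frac{R(\zeta,\zeta')}{\Phi(\zeta)\Phi(\zeta')}\to t(e,e').\tag{14}$$

*(b) If $S$ contains no NN pair, then*
$$\frac{s_ns_mw_{nm}}{J^2}\to\begin{cases}2t_\perp,&n-m=(\pm1,\pm1),\\ t_\parallel,&n-m=(\pm2,0)\text{ or }(0,\pm2).\end{cases}\tag{15}$$

*Proof.* (a) We use the identities
$$R=P^{-1}+P^{-1}YP^{-1}+P^{-1}YRYP^{-1},\qquad G(\zeta,\zeta')=[G(\cdot,\zeta),G(\cdot,\zeta')]_{\partial\Sigma_e}.$$
The three resulting terms converge to those of (13) by Lemma 7 and dominated convergence. The flux is dominated by (T2). The other two terms are dominated because $Y\psi\le C\Phi$, and at each point one of $\psi,\psi'$ is bounded. The excluded discs contribute $O(\Phi(\zeta)+\Phi(\zeta'))$, since $Y\le C\Phi^2$ and $\|G(\cdot,\zeta)\|\le C$.

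(b) Up to $o(J)$, the residual of $v^0$ is now supported in empty cells. Lemma 1, applied to $\mathcal L_+^{-1}$, then gives $\|\phi_n\eta\|=o(J)$ for $n\in S$. Hence
$$f_n=-\sum_{k\sim n}Y_k\phi_n+o(J)\quad\text{in }L^2.$$

Consider (9). Its third term is $o(J^2)$, by (12) and $\|\eta\|=O(J)$. Its first term equals $[\phi_n,\phi_m]_{\partial D_n}$. By (T2), vertices of $D_n$ that are not adjacent to $m$ contribute $O(J^4)$.

At a common neighbor $k$ we have $\phi_n(Lk+\cdot)/J\to\psi^{n-k}$, and likewise for $m$. Also $Y_k\phi_n/J\le C\phi_k$, and the limit block of $\mathcal R$ at $k$ is $R$. By dominated convergence, the first, second and fourth terms of (9) receive from $k$ a total of $J^2t(n-k,m-k)+o(J^2)$.

A diagonal pair has two common neighbors, and a straight pair has one. ∎

### 4.2 The sign of the interaction

For $\omega>\omega_1$ the resolvent $R$ does not preserve positivity. Its sign between different channels is nevertheless fixed by a correlation inequality.

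Call a function *increasing* if it is even in $x$ and in $y$, nondecreasing in $|x|$, and nonincreasing in $|y|$. Let $Z$ be smooth and compactly supported in the open first quadrant, and extend it evenly. For small $|\epsilon|$, the potential of $H_\epsilon=H_0+\epsilon Z$ satisfies $\partial_x\partial_y(x^2y^2+\epsilon Z)\ge0$ in that quadrant.

Let $\Phi_1$ be the normalized ground state of $H_\epsilon$, and put $\hat f=(f-\langle f\Phi_1,\Phi_1\rangle)\Phi_1$. We claim that
$$\langle\hat f,e^{-\tau H_\epsilon}\hat g\rangle\ge0\qquad\text{for bounded increasing }f,g\text{ and }\tau>0.\tag{16}$$

The FKG inequality [15] states that if a density on a product of intervals satisfies $\varrho(a\vee a')\varrho(a\wedge a')\ge\varrho(a)\varrho(a')$, then increasing functions are nonnegatively correlated.

Apply it to the Trotter approximation of the path measure on the quadrant, over the time interval $[-T,T+\tau]$, with end weights $e^{-x^2-y^2}$. Use the variables $(x,-y)$. For time step $\delta$, the even heat kernel is a multiple of $e^{-(x^2+\tilde x^2)/4\delta}\cosh(x\tilde x/2\delta)$. Its logarithm has a nonnegative mixed derivative. So do the logarithms of the potential factors, by the sign condition above. The FKG hypothesis therefore holds. Letting $\delta\to0$ and then $T\to\infty$ gives (16).

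**Proposition 9.** *For every $\omega\in(\omega_1,\omega_2)$, we have $t_\parallel\le t_\perp<0$.*

*Proof.* Let $f=\delta^{-1}1_{\{|x|>m,\,|y|<\delta\}}$ and $g(x,y)=f(y,x)$. Then $f$ and $-g$ are increasing. For small $|\epsilon|$, the number $\omega$ lies between the first two eigenvalues of $H_\epsilon$. With $R_\epsilon=(H_\epsilon-\omega)^{-1}$, (16) gives
$$\langle f\Phi_1,R_\epsilon\,g\Phi_1\rangle=-\frac{\langle f\Phi_1,\Phi_1\rangle\langle g\Phi_1,\Phi_1\rangle}{\omega-\omega_1(\epsilon)}+\int_0^\infty e^{\omega\tau}\langle\hat f,e^{-\tau H_\epsilon}\hat g\rangle\,d\tau\le0.$$
As $\delta\to0$, the sources converge in $H^{-1}$ to line measures. By evenness, for every large $m$,
$$\int_m^\infty\!\!\int_m^\infty\Phi_1(x,0)\,R_\epsilon\big((x,0),(0,y)\big)\,\Phi_1(0,y)\,dx\,dy\le0.$$

The proof of (14) applies to $R_\epsilon$ with the same $P$ and the same $\psi^e$. Its limit $t_\perp(\epsilon)$ is (13) with $Y-\epsilon Z$ and $R_\epsilon$ in place of $Y$ and $R$. If this limit were positive, the integrand above would be positive for large $m$. Hence $t_\perp(\epsilon)\le0$ for all small $\epsilon$ of either sign.

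Suppose that $t_\perp(0)=0$. Then the derivative at $\epsilon=0$ vanishes. Differentiating (13), with $e=(1,0)$ and $e'=(0,1)$, gives
$$\int Z\,\Psi^e\Psi^{e'}=0\quad\text{for every admissible }Z,\qquad \Psi^e:=\psi^e+RY\psi^e.$$
By parity, only the parts of $\Psi^e$ and $\Psi^{e'}$ that are even in both variables contribute. Their product must therefore vanish identically.

These two parts are mirror images of each other. They solve $(H_0-\omega)\Psi=0$, so they are real analytic, and hence both vanish. But $RY\psi^e$ is bounded, whereas $\psi^e>0$ is unbounded by the maximum principle. This contradiction proves $t_\perp<0$.

Finally, $R((x,0),(0,y))-R((x,0),(-y,0))$ is the Dirichlet Green function of the half-plane $\{x+y>0\}$. It is positive, because the Dirichlet ground energy of that half-plane is at least $\omega_2$. By (14), $t_\parallel\le t_\perp$. ∎

By (15) and Proposition 9, $w_{nm}$ is negative for an IP pair and positive for an OOP pair, for both separations. Proposition 5 now gives Theorem 3(a).

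## 5. Quadrupole Solitons

### 5.1 Nearest-neighbor quadrupoles and connected clusters

*Proof of Theorem 2.* Let $\Lambda_+$ denote $\Lambda_s$ with all signs equal. By Lemma 6,
$$\Lambda=J\Lambda_s-2K\Lambda_++O(J^2).$$
All these matrices annihilate constants. On the orthogonal complement of the constants, $\Lambda_+\ge c$, because $S$ is connected.

Lemma 4(iii) gives $J^2\ll K\ll J$. On that complement we therefore have both $\Lambda=J\Lambda_s+o(J)$ and $\Lambda\le J\Lambda_s-cK$. The $n_+$ positive eigenvalues remain positive, and the other $N-1-n_+$ become strictly negative. Proposition 5 gives the formula.

If all signs agree, then $n_+=N-1$. Otherwise the test vector $a=s$ gives $\Lambda_s(a)<0$, so $n_+<N-1$. ∎

Thus every degeneracy of the first-order theory is resolved in favor of instability. The cause is the overlap $K$, which accumulates along the whole channel and has no counterpart in the DNLS equation.

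For the four NN quadrupoles of [1], with signs listed around the plaquette, we obtain the following.

| Pattern | Eigenvalues of $\Lambda_s$ | $N_r$ | Leading $\alpha\lambda^2$ for the real pairs |
|---|---|---|---|
| $++++$ | $0,2,2,4$ | 0 | none |
| $+-+-$ | $0,-2,-2,-4$ | 3 | $2J,\ 2J,\ 4J$ |
| $+--+$ | $0,0,\pm2$ | 2 | $2J,\ 8K$ |
| $+---$ | $0,0,\pm2\sqrt2$ | 2 | $2\sqrt2J,\ 4K$ |

In the last two rows, the extra null vectors of $\Lambda_s$ are $(1,-1,1,-1)$ and $(0,1,0,-1)$. The eigenvalues of $\Lambda_+$ on them are 4 and 2, which gives the entries $8K$ and $4K$.

The count for $+--+$ agrees with the two real pairs seen numerically in [1]. The last row supplies the state that was left undetermined there.

### 5.2 Next-nearest-neighbor quadrupoles

*Proof of Theorem 3(b).* Put $\theta=t_\parallel/t_\perp\ge1$. The configuration has four diagonal pairs and two straight pairs. By (15), the eigenvalues of $\Lambda/(|t_\perp|J^2)$ tend to
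$$\text{IP: }\ 0,\ -8,\ -4-2\theta,\ -4-2\theta;\qquad\text{OOP: }\ 0,\ 8,\ 4-2\theta,\ 4-2\theta.$$
The zero eigenvalue is exact. This proves the stated counts. It remains to find the limits of $\theta$.

*The lower edge.* Replace $\Phi$ by $\Phi/\|\Phi\|$ in the normalization of $\psi^e$, which does not change $\theta$. This function tends to $\Phi_1$ as $\omega\downarrow\omega_1$, so the bounds of Lemma 7 become uniform on $(\omega_1,\omega_2]$. The first two terms of (13) and the norm $\|Y\psi^e\|$ are then bounded. Hence
$$t(e,e')=-\frac{\langle Y\psi^e,\Phi_1\rangle^2}{\omega-\omega_1}+O(1).$$
The numerator is independent of $e$, and it is bounded below by Harnack's inequality. Thus $\theta\to1$.

*The second level of $H_0$.* Let $\omega_p$ be the lowest eigenvalue with an eigenfunction odd in $x$. That eigenfunction, $\Phi_x$, is even in $y$ and positive for $x>0$. Let $\omega_d$ be the lowest eigenvalue among functions that are even in $x$ and $y$ and odd under $x\leftrightarrow y$.

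The latter functions vanish on both diagonals. So $\omega_d$ exceeds the Dirichlet ground energy of $\{x>y\}$. The corresponding ground state extends to an eigenfunction that is odd under $p\mapsto-p$. Hence $\omega_d>\omega_p$.

For bounded increasing $f$, split $\hat f=f_++f_-$ into its even and odd parts under $x\leftrightarrow y$. Applying (16) with $\epsilon=0$ to $f$ and $-f(y,x)$ gives
$$\langle f_+,e^{-\tau H_0}f_+\rangle\le\langle f_-,e^{-\tau H_0}f_-\rangle\le Ce^{-\tau\omega_d}.$$
The functions $\hat f$ with $f=1_{\{|x|>a,\,|y|<a'\}}$ span a dense subspace of the doubly even functions orthogonal to $\Phi_1$. So every doubly even eigenvalue other than $\omega_1$ is at least $\omega_d$. Doubly odd eigenvalues exceed $\omega_p$, by domain monotonicity. Therefore $\omega_2=\omega_p$, and its eigenspace is spanned by $\Phi_x$ and the mirror image of $\Phi_x$.

*The upper edge.* By parity, the pole of $R$ at $\omega_2$ does not contribute to $t_\perp$, which stays bounded. For $e=(1,0)$ and normalized $\Phi_x$,
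$$t_\parallel=-\frac{\langle Y\psi^e,\Phi_x\rangle^2}{\omega_2-\omega}+O(1).$$
The function $\psi^e$ exists at $\omega=\omega_2$. It is continuous in $\omega$, by the uniform bounds and uniqueness.

On $\{x>0\}$, the difference $\psi^e(x,y)-\psi^e(-x,y)$ is a limit of normalized Dirichlet Green functions of $P$, so it is nonnegative. It is not identically zero, since otherwise $\psi^e$ would be bounded. The numerator is therefore positive at $\omega_2$. So $t_\parallel\to-\infty$ and $\theta\to\infty$. ∎

At $\theta=1$ the eigenvalue ratios above are those of the DNLS calculation [3]. That model retains only the lowest mode of the empty site, which transmits equally in all directions. The odd modes of the second band enhance straight transmission only, and this destabilizes the OOP quadrupole.

## 6. Conclusions

We have proved, for the continuum model (1) at large bias, the existence of all finite real multipole patterns across the first gap. We determined the number of real eigenvalue pairs for every connected cluster and for the NNN dipoles and quadrupoles. Oscillatory instabilities are excluded outside a finite set of frequencies, none of which lies in the lower half of the gap. The discrete model proves reliable in seven of its eight predictions and fails in the eighth.

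The results are asymptotic and concern spectral stability. The threshold on $E_0$ is not explicit, so they do not certify the value $E_0=8.62$ used in [1]. They also do not cover the shrinking layer next to the first band, where [1] found Hamiltonian-Hopf and saddle-node bifurcations. It would be interesting to decide whether $\theta(\omega)=2$ has a single root, and to treat dipoles at larger separations and nonlinear stability.
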